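\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,bm}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\tO}{\tilde O}
\newcommand{\tH}{\tilde{\mathcal H}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Umklapp hopping and re-entrant transitions in the momentum-space Harper-Hofstadter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the momentum-space Harper-Hofstadter model from the harmonically trapped lattice at every rational flux, keeping all bands. Its hopping amplitude is obtained analytically in the weak-trap limit, and its single-particle error is of second order in the tunneling exponential. For a condensate, we reduce the mean-field energy to the momentum-space sites to all orders in the interaction. The reduction contains an umklapp hopping that is absent from the existing model and overtakes the ordinary hopping at an exponentially small interaction strength. At flux $1/4$, this term selects the first symmetry-broken phase and produces a re-entrant transition that was previously seen only in simulations. It also produces a further transition, to a pair of chiral ground states. Both thresholds are found explicitly.
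\end{abstract}

\maketitle

\section{Introduction}

The Harper-Hofstadter (HH) model~\cite{Harper,Hofstadter} is the standard lattice example of a topological band structure~\cite{TKNN}. It has been realized with ultracold atoms~\cite{Aidelsburger,Miyake,Kennedy}, which are usually held in a harmonic trap. Such a trap acts as a kinetic energy in momentum space, where the Berry curvature supplies a magnetic field~\cite{Price,Claassen,OPC16}.

Ozawa, Price, and Carusotto~\cite{OPC} argued that a weak trap turns the HH model at flux $p/q$ into a second HH model, whose $q$ sites are the minima of the lowest band (see also~\cite{Scaffidi}). They used single-band and tight-binding approximations, fitted the hopping $J'$ and the interaction $U'$ numerically, and evaluated the interaction vertex at the minima. At flux $1/4$, their simulations of a condensate showed the sequence of rotational symmetries $Z_4\to Z_2\to Z_\times\to Z_2$ with increasing interaction, where $Z_\times$ means no symmetry. Their model did not give the last transition, and they ascribed this to higher bands.

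In this paper, we replace these approximations by a reduction with error bounds. Without interactions, we recover their Hamiltonian at every rational flux, calculate $J'$ including its prefactor, and show that the remaining terms are of order $J'^2$ on the exponential scale.

With interactions, the model has to be changed. Four waves can share the momentum needed to reach the next minimum, which is exponentially cheaper than the tunneling of one wave. We calculate the resulting umklapp hopping at every rational flux and bound all higher processes. At flux $1/4$, we then show that the ground state of the full lattice mean-field energy passes through
\begin{equation}
Z_4\ \to\ Z_2\ \to\ Z_\times\ \to\ Z_2\ \to\ \text{chiral }Z_4
\label{sequence}
\end{equation}
in the weak-trap limit. The lowest four trap states suffice to explain the whole sequence.

Our single-particle method is the multiwell theory of Helffer and Sj\"ostrand~\cite{HS,Helffer}, in its periodic~\cite{Outassourt} and Born-Oppenheimer~\cite{Martinez} forms. The closest application is that of Guo~\cite{Guo}, who treated a $2\times2$ matrix potential with the dispersion of the flux-$1/2$ band and obtained its tunneling splitting and interwell distances. Our single-particle results extend these to all $q$. The symmetries and degenerate ground states of untrapped HH condensates were studied in~\cite{Balents,Powell}. The umklapp hopping is a momentum-space counterpart of density-induced tunneling~\cite{Ananikian,Luhmann}, and is related to the exponentially weak pinning of wide solitons by a lattice~\cite{Hwang}.

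Section~II sets up an exact momentum-space representation. Section~III treats a single particle, Sec.~IV treats the condensate, and Sec.~V concludes. The exponential bounds and the algebra for flux $1/4$ are in the appendices.

\section{Momentum-space formalism}

We set the lattice hopping $J$ to one and write $h=\sqrt{\kappa/2}$, where $\kappa$ is the trap strength. Limits are taken as $h\to0$ at fixed flux, uniformly in the trap position. A quantity is $\tO(e^{-W/h})$ if its product with $e^{(1-\delta)W/h}$ is $O(e^{\delta/h})$ for every small $\delta>0$. For functions of momentum, $W$ may depend on momentum and the $L^2$ norm is meant.

\subsection{Harper-Hofstadter model}

Let $\alpha=p/q$ be in lowest terms with $q\ge2$, let $K=2\pi/q$, and let $p\bar p\equiv1 \pmod q$. On the sites $\rr=(m,n)$, the Hamiltonian is
\begin{align}
(\cH\psi)(m,n)={}&-\psi(m-1,n)-\psi(m+1,n)-e^{2\pi i\alpha m}\psi(m,n-1)-e^{-2\pi i\alpha m}\psi(m,n+1)\notag\\
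&+\left(h^2|\rr-\rr_0|^2-E_b\right)\psi(m,n),
\end{align}
where $\rr_0=(m_0,n_0)$ is the trap center and $E_b$ is the bottom of the untrapped spectrum.

The functions of period $q$ in both directions, with the scalar product given by the cell average $\langle\cdot\rangle_{\rm cell}$, form the space $\mathbb C^q\otimes\mathbb C^q$ through
\begin{equation}
(w\otimes c)(m,n)=\sqrt q\sum_{\nu=0}^{q-1}c_\nu\,w(m-\bar p\nu)\,e^{iK\nu n}.
\label{tensor}
\end{equation}
Here $c_\nu$ is the amplitude at the band minimum $(0,K\nu)$. On $e^{i\kk\cdot\rr}w\otimes c$, the untrapped Hamiltonian acts on $w$ alone, by the matrix
\begin{equation}
[M(\kk)w](\mu)=-e^{-ik_x}w(\mu-1)-e^{ik_x}w(\mu+1)-[2\cos(2\pi\alpha\mu-k_y)+E_b]\,w(\mu).
\end{equation}
By the Perron-Frobenius theorem, $M(0,x)$ has a simple lowest eigenvalue with a positive unit eigenvector, which we call $w_x$.

The Chambers relation~\cite{Chambers} reads
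\begin{equation}
\det[M(\kk)-\varepsilon]=s(\kk)-Q(\varepsilon),\qquad s(\kk)=4-2\cos qk_x-2\cos qk_y,
\end{equation}
with $Q(\varepsilon)=-\det[M(0)-\varepsilon]$. All roots of $Q$ are real, and the smallest is the simple root $0$. Hence $Q$ is increasing and strictly concave up to its first maximum. That maximum is at least $8$, since $Q-8$ also has only real roots. The lowest band is therefore $\varepsilon(\kk)=\Gamma(s(\kk))$, where $\Gamma=Q^{-1}$ is increasing and \emph{strictly convex}, with $\Gamma(0)=0$. The band is simple for $s<8$, and $\varepsilon\simeq\omega^2|\kk|^2$ near the origin, with $\omega^2=q^2\Gamma'(0)$.

We define
\begin{equation}
v(x)=\sqrt{\varepsilon(0,x)},\qquad \phi(x)=\int_0^{|x|}v(x')\,dx',\qquad S_j=2j\,\phi\!\left(\frac K{2j}\right).
\label{actions}
\end{equation}
The function $v$ has period $K$, is symmetric about $K/2$, and increases on $[0,K/2]$. Thus $S_1=\phi(K)$ and $S_1>S_2>\cdots$.

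Tunneling is governed by the Agmon distance $d(\kk)$, the minimum of $\int\sqrt\varepsilon\,|d\kk|$ over paths from $0$ to $\kk$. Convexity of $\Gamma$ gives $\varepsilon(\kk)\ge v(k_x)^2+v(k_y)^2$, and integrating along a path gives
\begin{equation}
d(\kk)\ge\phi(k_x)+\phi(k_y).
\label{manhattan}
\end{equation}
Equality holds on the grid lines $k_x\in K\mathbb Z$ or $k_y\in K\mathbb Z$, as one sees by following these lines. Off the grid, both inequalities are strict. In particular, the minimum at $\GG=K(l_1,l_2)$ lies at distance $|l|S_1$, where $|l|=|l_1|+|l_2|$.

\subsection{Boundary condition in momentum space}

Let $f(\kk;\rr)$ be defined on the whole momentum plane and have period $q$ in $\rr$. It represents the lattice state
\begin{equation}
\psi_f(\rr)=\int\frac{d^2k}{2\pi}\,e^{i\kk\cdot(\rr-\rr_0)}f(\kk;\rr),
\label{synth}
\end{equation}
and $\cH$ acts on $f$ exactly as $\tH=-h^2\nabla_\kk^2+M(\kk)$. Poisson summation gives
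\begin{equation}
\langle\psi_f,\psi_{f'}\rangle=\sum_{\GG\in K\mathbb Z^2}e^{i\GG\cdot\rr_0}\langle f,T_\GG f'\rangle,\qquad
(T_\GG f)(\kk;\rr)=e^{-i\GG\cdot\rr}f(\kk-\GG;\rr).
\label{poisson}
\end{equation}
The translations $T_\GG$ commute with $\tH$. So $\cH$ is equivalent to $\tH$ on the cell $|k_{x,y}|\le K/2$, with boundary conditions twisted by $(\theta_x,\theta_y)=K\rr_0$. We call the coefficient of $e^{i\GG\cdot\rr_0}$ in any quantity its \emph{harmonic} $\GG$.

In the representation (\ref{tensor}), $T_{(K,0)}=\tau_x\otimes Z^\dagger$ and $T_{(0,K)}=\tau_y\otimes X^\dagger$, with
\begin{equation}
(Xc)_\nu=c_{\nu-1},\qquad (Zc)_\nu=e^{iK\bar p\nu}c_\nu .
\end{equation}
Besides shifting $\kk$, the operator $\tau_x$ multiplies $w(\mu)$ by $e^{-iK\mu}$, and $\tau_y$ replaces it by $w(\mu-\bar p)$. The latter operation maps $w_{x-K}$ to $w_x$.

\subsection{Wave function around one minimum}

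Fix $L<L'<K$ with $\phi(L)>\max(S_1/2,S_2)$. Consider $-h^2\nabla^2+M$ on $\mathbb C^q$-valued functions in the square $|k_{x,y}|<L'$, with Dirichlet conditions. This square contains a single, nondegenerate zero of $\varepsilon$. Since the axes minimize the distance as far as $K$, the function $d$ is smooth near their portions $|\kk|\le L$, and the band is simple there. We use the following standard one-well results~\cite{HS,Helffer,Martinez} (see~\cite{Guo} for a formulation with matrix potentials).

(i) The lowest two eigenvalues are $e=2\omega h+o(h)$ and $4\omega h+o(h)$. The same asymptotics hold on the cell $|k_{x,y}|\le K/2$ with Neumann conditions.

(ii) The normalized ground state and its derivatives are $\tO(e^{-d/h})$ in the interior.

(iii) Near those portions of the axes, the ground state is $h^{-1/2}e^{-d/h}$ times an amplitude with a smooth asymptotic expansion in $h$.

The leading amplitude follows from
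\[
e^{d/h}(\tH-e)e^{-d/h}=M-\varepsilon+h(2\nabla d\cdot\nabla+\nabla^2d-2\omega)+O(h^2).
\]
At $\kk=(0,x)$ it equals $a(x)w_x$, with no Berry phase because $w_x$ is real. Write $d(k_x,x)=\phi(x)+b(x)k_x^2/2+\cdots$. The equation $|\nabla d|^2=\varepsilon$ and the projection of the order-$h$ equation on $w_x$ give, for $x\ge0$,
\begin{equation}
vb'+b^2=q^2\,\Gamma'(2-2\cos qx),\qquad
a(x)^2=\frac\omega\pi\exp\left[-\int_0^x\frac{v'+b-2\omega}{v}\,dx'\right].
\label{ab}
\end{equation}
Here $b$ is the regular solution with $b(0)=\omega$, and $b\ge\omega$ by (\ref{manhattan}). We denote by $f_0$ the ground state multiplied by a smooth, square-symmetric cutoff that equals one for $|k_{x,y}|\le L$ and vanishes near the boundary.

\section{Noninteracting momentum-space Harper-Hofstadter model}

Our first result is that the lowest $q$ levels of $\cH$ are separated from the rest by $2\omega h+o(h)$, and that in a suitable orthonormal basis their Hamiltonian is
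\begin{equation}
E_0+\cH^{\rm M}+\tO(e^{-2S_1/h}),\qquad
\cH^{\rm M}=-J'\left(e^{i\theta_x}Z^\dagger+e^{i\theta_y}X^\dagger+{\rm H.c.}\right).
\label{HM}
\end{equation}
The constants $E_0$ and $J'$ do not depend on the trap position, and
\begin{equation}
J'=2va^2\sqrt{\frac{\pi h}{b}}\,\bigg|_{x=K/2}e^{-S_1/h}\,[1+O(h)].
\label{Jp}
\end{equation}
In the sign convention of~\cite{OPC}, the Chern number of the lowest band obeys $\mathcal C\equiv-\bar p\pmod q$~\cite{TKNN}, so $\cH^{\rm M}$ is the Hamiltonian proposed there. Equation~(\ref{HM}) also holds at $q=2$, where the lowest band is not isolated.

To derive it, we start from the trial states $\psi_{f_0\otimes c}$. By (ii) and (\ref{poisson}), their overlap matrix is $1+\tO(e^{-S_1/h})$, and $\cH-e$ maps them to states of norm $\tO(e^{-\phi(L)/h})$. Hence $q$ levels lie exponentially close to $e$. Imposing Neumann conditions on the cell can only lower the levels, so by (i) all others lie above $4\omega h+o(h)$. The first excited one-well state gives trial states at that energy.

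Let $\Pi$ project on the lowest $q$ levels. We apply $\Pi$ to the trial states and orthonormalize them with the inverse square root of their overlap matrix. This gives states $\Psi_c=\psi_{f_c}$, linear in $c$. Appendix~\ref{app:bounds} shows that
\begin{equation}
f_c=\tO(e^{-d/h}),\qquad \|f_c-f_0\otimes c\|=\tO(e^{-\phi(L)/h}),
\label{wannier}
\end{equation}
and that the harmonic $\GG$ of $\langle\Psi_c,\cH\Psi_c\rangle$ is $\tO(e^{-|l|S_1/h})$. This is the error in (\ref{HM}). By (\ref{poisson}), the matrix of each harmonic is a multiple of $Z^{-l_1}X^{-l_2}$.

The construction respects the magnetic translations, the rotation $\psi(m,n)\to e^{2\pi i\alpha mn}\psi(n,-m)$, and the antiunitary mirror $\psi(m,n)\to\overline{\psi(m,-n)}$. Applying these to (\ref{tensor}) shows that the energy obeys
\begin{equation}
\cE(c;m_0,n_0)=\cE(Xc;m_0+\bar p,n_0)=\cE(Zc;m_0,n_0-\bar p)=\cE(Rc;-n_0,m_0)=\cE(\bar c;m_0,-n_0),
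\label{sym}
\end{equation}
where $R_{\nu\nu'}=q^{-1/2}e^{-iK\bar p\nu\nu'}$. Rotation and Hermiticity make the four coefficients with $|l|=1$ equal and real.

It remains to evaluate one of them. Projection and orthonormalization change the matrix of $\cH-e$ by $\tO(e^{-2\phi(L)/h})$, which is exponentially smaller than $e^{-S_1/h}$. To this accuracy, $-J'=\langle f_0,\tau_y(\tH-e)f_0\rangle$. Green's formula on the half plane $k_y<K/2$ turns this into
\begin{equation}
J'\simeq h^2\int dk_x\left[f_0^\dagger\,\partial_{k_y}\tau_yf_0-(\partial_{k_y}f_0)^\dagger\,\tau_yf_0\right]_{k_y=K/2}.
\end{equation}
The omitted volume terms are supported in $|k_x|\ge L$ and are within the same error. By (\ref{manhattan}), the integral is dominated by $k_x=0$. There (iii) gives the integrand $2va^2h^{-2}\exp[-(S_1+bk_x^2)/h]$ to leading order, and Laplace's method yields (\ref{Jp}).

\section{Interacting system}

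For $N$ bosons with on-site repulsion $U$, the mean-field energy per particle is
\begin{equation}
\langle\psi,\cH\psi\rangle+\frac g2\sum_\rr|\psi(\rr)|^4,\qquad g=UN,\qquad\|\psi\|=1.
\label{GP}
\end{equation}
By a ground state we mean a minimizer over all lattice wave functions, counted up to a global phase.

\subsection{Momentum-space HH model with interaction}

For $g/h$ below a small constant, all modes except the lowest $q$ can be eliminated exactly (Appendix~\ref{app:bounds}). The ground states correspond one-to-one to the minima, over unit vectors $c$, of a convergent series
\begin{equation}
\cE(c)=\sum_{j\ge1}g^{j-1}\cE_j(c),\qquad
\text{harmonic }\GG\text{ of }\cE_j=\tO(e^{-|l|S_j/h}).
\label{series}
\end{equation}
Each term obeys (\ref{sym}), and the terms of order $g^j$ and higher sum to $O(g^jh^{1-j})$. These estimates also hold for derivatives in $c$. The first term is the expectation value of (\ref{HM}). Our second result is the form of the next term,
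\begin{equation}
g\cE_2=\frac{U'}4\left\{F_h(c)+2\eta\re\left[e^{i\theta_y}A_h(c)+e^{i\theta_x}A_h(Rc)\right]+o(\eta^2)\right\},
\label{E2}
\end{equation}
where
\begin{equation}
U'=\frac{gh}{\pi\omega},\qquad
\eta=\frac{\pi^2\omega\,a^4}{(v'b)^{3/2}}\bigg|_{x=K/4}e^{-S_2/h}.
\label{Ueta}
\end{equation}
The quartic forms $F_h$ and $A_h$ are independent of $\rr_0$ and converge, as $h\to0$, to
\begin{equation}
F(c)=\left\langle|w_0\otimes c|^4\right\rangle_{\rm cell},\qquad
A(c)=\left\langle e^{-iKn}\,\overline{(w_{K/4}\otimes c)}^{\,2}\,(w_{-K/4}\otimes c)^2\right\rangle_{\rm cell}.
\label{FA}
\end{equation}

The form $F$ is the interaction kept in~\cite{OPC}, and $A$ is the umklapp hopping. It consists of the monomials $\bar c_{\nu_1}\bar c_{\nu_2}c_{\nu_3}c_{\nu_4}$ with $\nu_3+\nu_4\equiv\nu_1+\nu_2+1$. Their coefficients are positive because $w_x$ is positive, so $A$ is nonzero at every flux. Its strength $U'\eta$ reaches $J'$ at
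\begin{equation}
g\sim h^{-1/2}e^{-(S_1-S_2)/h}.
\label{crossover}
\end{equation}
The existing model therefore fails while the interaction energy is still exponentially small compared with the gap to the higher modes.

To derive (\ref{E2}), we use $\cE_2=\frac12\sum_\rr|\Psi_c|^4$. By Poisson summation, its harmonic $\GG$ is
\begin{equation}
\frac1{8\pi^2}\int\prod_{i=1}^4d^2k_i\;\delta(\kk_1+\kk_2+\kk_3+\kk_4-\GG)
\left\langle e^{-i\GG\cdot\rr}\,\overline{f_c(\kk_1)f_c(\kk_2)}\,f_c(-\kk_3)f_c(-\kk_4)\right\rangle_{\rm cell}.
\label{quartic}
\end{equation}
By (\ref{wannier}), its exponent is at least the minimum of $\sum_id(\kk_i)$ under the constraint. In view of (\ref{manhattan}), we first minimize $\sum_i\phi(x_i)$ at fixed $\sum_ix_i>0$. At a minimum, all $x_i\ge0$ and all $v(x_i)$ are equal. Those $x_i$ that lie in $[0,K]$ thus take at most two values, $x$ and $K-x$.

For $\sum_ix_i=K$, the candidates are $x_i=K/4$, with value $S_2$, and $(K,0,0,0)$, with value $S_1>S_2$. So for $\GG=(0,K)$ the unique dominant point is $\kk_i=\GG/4$. Since $\phi(L)>S_2$, we may replace $f_c$ by $f_0\otimes c$ and use (iii). The Gaussian integral around this point equals $(2\pi h)^3/[4(v'b)^{3/2}]$, and (\ref{quartic}) becomes
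\[
\frac{\pi h}4\,\frac{a^4}{(v'b)^{3/2}}\,e^{-S_2/h}\,[A(c)+o(1)].
\]
The same calculation at $\GG=0$ gives $h[F(c)+o(1)]/(4\pi\omega)$. The other harmonics with $|l|=1$ follow from (\ref{sym}).

All remaining harmonics have exponents strictly above $2S_2$. For $\sum_ix_i=2K$, either some $x_i\ge K$ and the value is at least $S_1+S_2$, or the value is $2S_1$. For $\GG=(K,K)$, the exponent $2S_2$ could be reached only at $\kk_i=\GG/4$, where (\ref{manhattan}) is strict. The harmonics with $|l|\ge3$ are covered by (\ref{series}). This establishes (\ref{E2}).

\subsection{Ground states at $\alpha=1/4$}

We now take $\alpha=1/4$ and $\rr_0=0$, so that $\Gamma(s)=2\sqrt2-(4+\sqrt{16-s})^{1/2}$ and $\omega=2^{-3/4}$. We introduce
\begin{equation}
\lambda=\sqrt{4+\sqrt{14}},\qquad\gamma=2(\sqrt7-\sqrt2),\qquad
t=\frac{4J'}{U'},\qquad\zeta=\frac{2\lambda}7\eta,\qquad\xi=\frac\zeta t .
\end{equation}
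Both $U'/J'$ and $\xi$ are proportional to $g$, and $\xi$ is of order one at the scale (\ref{crossover}).

Our third result is the following classification. Let $h\to0$ with $U'/J'$ tending to a limit in $[0,\infty]$ and $\xi$ to a finite limit. For small $h$, the ground states of (\ref{GP}) are determined by these limits:
\begin{center}
\begin{tabular}{lll}
\hline\hline
Range & Symmetry\quad & Ground states\\ \hline
$U'/J'<6$ & $Z_4$ & one\\
$6<U'/J'<u_*$ & $Z_2$ & two, related by rotation\\
$U'/J'>u_*$ and $\xi<\xi_1$\quad & $Z_\times$ & at least four (exactly four if $U'/J'\to\infty$)\\
$\xi_1<\xi<\xi_2$ & $Z_2$ & two, related by rotation\\
$\xi>\xi_2$ & $Z_4$ & two, related by the mirror\\ \hline\hline
\end{tabular}
\end{center}
Here $u_*$ is a constant with $6.06<u_*<6.59$, and
\begin{equation}
\xi_1=\frac{3(2-\sqrt3)}{2+4\gamma-\sqrt3\,(3+\gamma)}\simeq0.336,\qquad
\xi_2=\frac3{5+\gamma}\simeq0.402.
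\label{thresholds}
\end{equation}

The derivation is simplest in the variables $z_{0,1}=(c_0\pm c_2)/\sqrt2$ and $z_{2,3}=(c_1\pm c_3)/\sqrt2$, for which
\begin{equation}
Xz=(z_2,-z_3,z_0,z_1),\qquad Zz=(z_1,z_0,iz_3,iz_2),\qquad Rz=(z_0,z_2,z_1,-iz_3).
\end{equation}
Let $\rho_i=|z_i|^2$ and
\[
\ell_1=2\re\bar z_0z_1,\qquad\ell_2=2\re\bar z_0z_2,\qquad\ell_3=2\re\bar z_2z_3,\qquad\ell_4=2\im\bar z_1z_3 .
\]
Appendix~\ref{app:quartic} evaluates (\ref{FA}). In units of $U'/4$, the leading terms of the energy are $F+\mathcal V$, with
\begin{align}
F&=1+\frac12\sum_{i=0}^3\rho_i^2+\sum_{i=1}^4\ell_i^2,\qquad
\mathcal V=-2t(\ell_1+\ell_2)+2\zeta\,[B(z)+B(Rz)],\label{model}\\
B(z)&=[3(\rho_0+\rho_2)+\gamma(\rho_1+\rho_3)]\,\ell_2+2\re[\bar z_0\bar z_2(z_1^2+z_3^2)].\label{B}
\end{align}

\emph{Higher orders.} Bounded $\xi$ implies $g=\tO(e^{-(S_1-S_2)/h})$. Appendix~\ref{app:quartic} also checks that
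\begin{equation}
(j-2)(S_1-S_2)>2(S_2-S_j)\quad(j=3,4),\qquad 3(S_1-S_2)>2S_2 .
\label{ineq}
\end{equation}
By (\ref{series}), and in units of $U'$, the terms $j=3,4$ therefore contribute $\tO(g)$ to the harmonic $\GG=0$, $o(\zeta)$ to those with $|l|=1$, and $o(\zeta^2)$ to the others. All terms with $j\ge5$ together are $o(\zeta^2)$. The error in (\ref{HM}) is $t^2\tO(g)$.

\emph{Finite $U'/J'$.} Here $\zeta\to0$, and we first minimize $F-2t(\ell_1+\ell_2)$. This is done in Appendix~\ref{app:min}, with the following outcome, where $t_*=4/u_*$. For $t>2/3$ the minimum is unique, nondegenerate, and $R$ invariant. For $0<t<t_*$ no minimum is $R^2$ invariant. Both properties survive small symmetric perturbations. The limit $U'/J'\to0$ belongs to the first case, because $\cH^{\rm M}$ has a simple ground state.

For $t_*<t<2/3$ there are four minima, each with a positive Hessian:
\begin{equation}
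z=\tfrac1{\sqrt3}(1,e^{i\varphi_1},e^{i\varphi_2},0),\qquad \varphi_1,\varphi_2\in\{\pm\varphi\},\qquad\cos\varphi=3t/2 .
\label{four}
\end{equation}
The pair with $\varphi_1=\varphi_2$ has $Z_4$ symmetry and the other pair has $Z_2$ symmetry. The model without umklapp does not choose between them.

Replacing $F$ by $F_h$ does not choose either. The minima stay at $z_3=0$ by $R^2$ symmetry. There, invariance under $X^2$, $Z^2$, and complex conjugation allows only the terms $\rho_i\rho_j$ and $\re(\bar z_iz_j)^2$. The term $\re(\bar z_1z_2)^2$ is odd under $XZ$ and is absent, so $F_h$ is even in $\varphi_1$ and $\varphi_2$ separately. Since now $g=\tO(e^{-S_1/h})$, all corrections other than the umklapp term are $o(\zeta)$. Equation~(\ref{B}) then gives
\begin{equation}
E_{Z_4}-E_{Z_2}=\tfrac89\,\zeta\,(\cos\varphi-\cos3\varphi)+o(\zeta)>0,
\end{equation}
which selects the $Z_2$ pair.

\emph{Large $U'/J'$.} Now $t$ and $\zeta$ both tend to zero. The minimum of $F$ is $7/6$, and it is attained at exactly 16 points (Appendix~\ref{app:min}). At each, one $\rho_i$ vanishes, the other three equal $1/3$, and all $\ell_i$ vanish. These points are the images of $z^*=(1,i,i,0)/\sqrt3$ under $X$ and $Z$. The two $\ell$'s that involve the empty component have squares summing to $4\rho_i/3$ at leading order. To second order, therefore,
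\begin{equation}
F=\frac76+\frac12\sum(\delta\rho)^2+\sum_{\rm occupied}\ell^2+\frac34\sum_{\rm empty}\ell^2 .
\label{hessian}
\end{equation}
Here $\delta\rho$ are the deviations of the three large populations from their mean. The last sum contains the two $\ell$'s that involve the empty component, and the preceding sum contains the other two. The $\delta\rho$ and $\ell$ are local coordinates, so the Hessian is positive.

The full harmonic $\GG=0$ thus has 16 exactly degenerate minima near these points. At these minima, the harmonics with $|l|=1$ vanish exactly. Indeed, the map $c\to X^2Z^2\bar c$ fixes $z^*$, and hence the minimum near it. By (\ref{sym}), this map reverses the sign of the harmonics $(\pm K,0)$, so they vanish there. The symmetries $R$, $X$, and $Z$ extend the conclusion to $(0,\pm K)$ and to the other minima.

The degeneracy is consequently lifted at second order in $\mathcal V$, with an error $o(t^2+\zeta^2)$. Linearizing (\ref{B}) gives $B(z)+B(Rz)=\beta(\ell_1+\ell_2)$ for three of the four classes of minima, and completing the squares in (\ref{hessian}) gives their energy shifts:
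\begin{equation}
\begin{array}{llll}
Z_4:&z\propto(1,\pm i,\pm i,0),\quad&\beta_4=(7+\gamma)/3,&E_4=-2(t-\beta_4\zeta)^2,\\[2pt]
Z_2:&z\propto(1,\pm i,\mp i,0),&\beta_2=(3+\gamma)/3,&E_2=-2(t-\beta_2\zeta)^2,\\[2pt]
Z_\times:&z_0=0\ \text{(four states)},\quad&\beta_\times=(1+2\gamma)/3,\quad&E_\times=-\tfrac83(t-\beta_\times\zeta)^2 .
\end{array}
\label{shifts}
\end{equation}
The other eight minima have $z_1=0$ or $z_2=0$. At $z_1=0$ the linearization is $\beta_\times\ell_1+\frac13(5+\gamma)\ell_2\pm\frac23\ell_3$. Their shift is thus $(E_4+E_2+2E_\times)/4$, which exceeds the lowest entry of (\ref{shifts}) whenever that entry is unique.

Finally, $E_2<E_4$ precisely for $0<\xi<2/(\beta_2+\beta_4)=\xi_2$. In that range, $E_\times<E_2$ precisely when $2(1-\beta_\times\xi)>\sqrt3(1-\beta_2\xi)$, that is, for $\xi<\xi_1$. For $\xi>\xi_2$ one has $\sqrt3(\beta_4\xi-1)>2|1-\beta_\times\xi|$, so $E_4$ is lowest. Each class in (\ref{shifts}) is a single orbit of the rotation and the mirror, which gives the stated degeneracies.

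\subsection{Comparison}

The first four phases in (\ref{sequence}) are those of the simulations in~\cite{OPC}, in the same order. Numerical minimization of the model there gave thresholds $U'/J'=6$ and $6.4$. We find that the first is exact in the weak-trap limit, and the second lies within our bounds on $u_*$. The last two transitions occur at
\begin{equation}
UN=\frac{14\pi\omega\,\xi_{1,2}}{\lambda}\,\frac{J'}{h\eta}\,[1+o(1)]
\ \propto\ \kappa^{-1/4}\exp\left[-(S_1-S_2)\sqrt{2/\kappa}\right],
\label{gc}
\end{equation}
with no fitted parameter. Their mechanism is visible in (\ref{shifts}): the umklapp term opposes the ordinary hopping, and it cancels it at a different interaction strength for each vortex pattern.

For a rough estimate, one may replace $\Gamma$ by its tangent at zero. This gives $J'\approx2\omega^{3/2}\sqrt{h/\pi}\,e^{-\omega/2h}$ and $\eta\approx2^{3/4}\cos^{-4}(\pi/8)\,e^{-(1-1/\sqrt2)\omega/h}$. At $\kappa=0.01J$, the re-entrant transition then falls at $UN\approx0.5J$, while the simulations place it between $0.14J$ and $0.40J$. Only agreement in order of magnitude is expected at this trap strength. In particular, the harmonic $(K,K)$ is $o(\eta^2)$ only because of the weak convexity of $\Gamma$. It may shift the last two thresholds considerably in realistic traps, and we do not claim that the chiral phase survives at $\kappa=0.01J$.

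\section{Conclusion}

We have established the mapping of the weakly trapped HH model onto a momentum-space HH model at every rational flux, with calculated parameters and bounded errors. For a condensate, the mapping requires an umklapp hopping with action $S_2<S_1$. At flux $1/4$, this term selects the first $Z_2$ phase, produces the re-entrant transition, and leads to a chiral phase with full rotational symmetry.

The interacting results concern the mean-field energy in the weak-trap limit. Because the actions $S_j$ decrease to zero, the bound (\ref{series}) allows processes of ever higher order to take over as the interaction grows. Whether they cause further transitions remains open.

\appendix

\section{Exponential bounds to all orders}
\label{app:bounds}

\emph{Weights.} For $0<\sigma<K/2$ and integer $r\ge1$, let $L_r=[K-(r+1)\sigma]_+$, where $[x]_+=\max(x,0)$. Define
\begin{equation}
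\chi_r(x)=\min_{i=0,1,\dots}\left\{iL_r+[\,|x|-iK-r\sigma]_+\right\},\qquad
W_r(\kk)=\int_0^{K/2}d\sigma\,v'(\sigma)\,[\chi_r(k_x)+\chi_r(k_y)].
\label{weights}
\end{equation}
The function $\chi_r$ has unit slope for $iK+r\sigma<|x|<(i+1)K-\sigma$ and is flat elsewhere. On these intervals $v(x)>v(\sigma)$, so $|\nabla W_r|^2\le v(k_x)^2+v(k_y)^2\le\varepsilon$. Also $W_1=\phi(k_x)+\phi(k_y)$, and an integration by parts gives $W_{2j-1}(\GG)=|l|S_j$. We need three inequalities:
\begin{align}
W_{r+r'}(\kk+\kk')&\le W_r(\kk)+W_{r'}(\kk'),\label{w1}\\
W_{r+r'-1}(\kk+\GG)&\le W_r(\kk)+W_{r'}(\GG),\label{w2}\\
W_{r+r'-1}(\GG)&\le W_r(\kk)+W_{r'}(\kk-\GG).\label{w3}
\end{align}
Each holds for $\chi$ at fixed $\sigma$. For (\ref{w1}), add the two minimizing integers in (\ref{weights}) and use that $L_r$ decreases with $r$. For (\ref{w2}), with a shift $l_1K$, add $|l_1|$ to the minimizing integer. For (\ref{w3}), let $i$ be the sum of the two minimizing integers. The right side is then at least
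\[
iL_{r+r'-1}+[(|l_1|-i)K-(r+r')\sigma]_+\ \ge\ |l_1|L_{r+r'-1}.
\]

\emph{Resolvent.} Let $W$ be $d$ or one of the $W_r$, and let $|z-e|=\omega h$. The spectrum of $\tH$ on the plane is the union over $\rr_0$ of the spectra of $\cH$, so $\|(\tH-z)^{-1}\|\le C/h$. We claim that this resolvent has norm $\tO(1)$ in the $L^2$ space with weight $e^{(1-\delta)W/h}$.

The values of $W$ at the band minima are multiples of one constant. By composing $(1-\delta)W$ with a function of slope at most $1+\delta$, we obtain a weight $V$ that is as close to it as we wish, is constant on discs of a fixed radius around all minima, and obeys $|\nabla V|\le(1-\delta^2)\sqrt\varepsilon$. We may truncate $V$ at a large value, since the estimate will not depend on that value.

For $u=e^{V/h}(\tH-z)^{-1}e^{-V/h}f$, integration by parts gives
\begin{equation}
\|h\nabla u\|^2+\langle u,(M-|\nabla V|^2-\re z)u\rangle=\re\langle u,f\rangle .
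\end{equation}
Since $M\ge\varepsilon$, both $\|h\nabla u\|^2$ and the squared norm of $u$ outside the half-radius discs are at most $C(\|u\|\|f\|+h\|u\|^2)$. Let $\vartheta$ be a cutoff supported in the discs and equal to one on the half-radius discs. Then $(\tH-z)\vartheta u=\vartheta f+[\tH,\vartheta]u$, so
\[
\|\vartheta u\|\le C\left(\|f\|/h+\|h\nabla u\|+h\|u\|\right).
\]
Together these bounds give $\|u\|\le C\|f\|/h$ for small $h$, which proves the claim.

The operators $\Pi$, $\cH\Pi$, and $(\cH-e)^{-1}(1-\Pi)$ are contour integrals of the resolvent, so they preserve the bounds $\tO(e^{-W/h})$. The projected trial states are therefore $\tO(e^{-d/h})$. By (\ref{poisson}) and the triangle inequality, their overlap and Hamiltonian matrices have harmonics $\tO(e^{-|l|S_1/h})$.

The overlap matrix minus one is thus exponentially small in the norm that sums harmonics with weights $e^{(1-\delta)|l|S_1/h}$, and the binomial series for the inverse square root converges in that norm. Multiplying a state by $e^{-i\GG\cdot\rr_0}$ amounts to applying $T_\GG$, which costs at most $|l|S_1$ in the weight $d$. This proves (\ref{wannier}) and the bound on the harmonics used in Sec.~III.

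\emph{Elimination of the higher modes.} Write $\psi=\sqrt{1-\|\psi_\perp\|^2}\,\Psi_c+\psi_\perp$ with $\Pi\psi_\perp=0$. The energy (\ref{GP}) is
\begin{equation}
\cE_1+\langle\psi_\perp,(\cH-\cE_1)\psi_\perp\rangle+\frac g2\sum_\rr|\psi|^4,\qquad \cE_1=\langle\Psi_c,\cH\Psi_c\rangle .
\label{split}
\end{equation}
On a lattice, $\sum|\psi|^4\le1$. Comparison with $\psi_\perp=0$ shows that a minimizer at fixed $c$ has $\omega h\|\psi_\perp\|^2\le g/2$. It satisfies
\begin{equation}
\psi_\perp=-g\,(\cH-\cE_1)^{-1}(1-\Pi)\left[|\psi|^2\psi-\frac{\re\langle\Psi_c,|\psi|^2\psi\rangle}{\sqrt{1-\|\psi_\perp\|^2}}\,\psi_\perp\right].
\label{fixed}
\end{equation}
For small $|g|/h$, the right side is a contraction on a small ball in $\ell^2(\mathbb Z^2)$, so the minimizer is unique. Treating complex conjugates as independent variables makes the solution holomorphic in $g/h$, $c$, and $\bar c$, on a domain independent of $h$. Cauchy's estimates then give the series (\ref{series}), the bound on its tail, and the extension of the bounds to derivatives in $c$. Uniqueness gives (\ref{sym}).

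\emph{Harmonics.} Say that a state $\psi_f$ has \emph{grade} $j$ if $f=\tO(e^{-W_{2j+1}/h})$. Say that a function of $\rr_0$ has grade $j$ if its harmonics are $\tO(e^{-W_{2j+1}(\GG)/h})$. By (\ref{w2}), grades add under multiplication by functions of $\rr_0$. By (\ref{w3}) and (\ref{poisson}), they add under scalar products.

The pointwise product $\psi_1\psi_2\bar\psi_3$ is a convolution in $\kk$. By (\ref{w1}) and Young's inequality, its grade is $j_1+j_2+j_3+1$. All sums and integrals converge because the weights grow linearly and $\delta$ is arbitrary. Finally, $(\cH-\cE_1)^{-1}(1-\Pi)$ preserves grades, as one sees by expanding it in the exponentially small grade-zero function $\cE_1-e$.

The state $\Psi_c$ has grade zero, and each cubic product in (\ref{fixed}) carries one factor of $g$. By induction, the coefficient of $g^j$ in $\psi_\perp$, and in $(\cH-\cE_1)\psi_\perp$, has grade $j$. Hence $\cE_j$ in (\ref{split}) has grade $j-1$, which is the bound in (\ref{series}).

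\section{Interaction Hamiltonian at $\alpha=1/4$}
\label{app:quartic}

Inserting $w_0=(\sqrt2+1,1,\sqrt2-1,1)/(2\sqrt2)$ in (\ref{FA}) and expanding gives $F$ in (\ref{model}). In the notation of~\cite{OPC}, it equals $(9I_1+I_2-6I_3+4I_4)/4$.

For $A$, write $w=w_{K/4}$, so that $w_{-K/4}(\mu)=w(-\mu)$. Let $\mathsf c=\cos(\pi/8)$, $\mathsf s=\sin(\pi/8)$, $\sigma_e=w(0)+w(2)$, and $\sigma_o=w(1)+w(3)$. The eigenvalue equations are
\[
(\lambda-2\mathsf c)w(0)=(\lambda+2\mathsf c)w(2)=\sigma_o,\qquad(\lambda-2\mathsf s)w(1)=(\lambda+2\mathsf s)w(3)=\sigma_e,
\]
with $\lambda^4-8\lambda^2+2=0$. They imply
\[
w(0)w(2)=w(1)w(3)=\varpi,\qquad\sigma_e^2=\varpi(\lambda^2-4\mathsf s^2),\qquad\sigma_o^2=\varpi(\lambda^2-4\mathsf c^2),
\]
and normalization fixes $\varpi=1/(2\sqrt{14})$. Three overlaps occur:
\[
O_1=\sum_\mu w(\mu)^2w(-\mu)w(1-\mu),\quad
O_2=\sum_\mu w(\mu+2)^2w(-\mu)w(1-\mu),\quad
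O_3=\varpi\sum_\mu w(\mu)w(\mu+1).
\]
Substitution gives
\[
O_3=\varpi\sigma_e\sigma_o=\frac\lambda{28},\qquad
O_1+O_2=\left(\lambda^2-4+\frac2{\lambda^2}\right)O_3=4O_3,\qquad
O_1-O_2=2\sqrt2\left(1-\frac1{\lambda^2}\right)O_3=\gamma O_3 .
\]
The part of $A$ with $\nu_1+\nu_2\equiv0$ is then
\begin{equation}
4O_3\left\{\left[4(\bar z_0^2+\bar z_1^2)+2(\bar z_2^2-\bar z_3^2)\right](z_0z_2+z_1z_3)+2\gamma\,\bar z_0\bar z_1(z_0z_3+z_1z_2)\right\}.
\end{equation}
The part with $\nu_1+\nu_2\equiv3$ is its complex conjugate with $z_3\to-z_3$. The other two parts follow from these by $z\to Xz$. Adding all four gives $\re A=8O_3B=(2\lambda/7)B$, as used in (\ref{model}).

To check (\ref{ineq}), write $v(x)=2C(x)\sin2x$, where $C=\sqrt{\Gamma(s)/s}$ increases on $[0,\pi/4]$. Then $S_j=2j[1-\cos(\pi/2j)]C_j$, where $C_j$ is the average of $C$ over $[0,\pi/4j]$ with weight $\sin2x$. We have $C_1\ge C_2$, and
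\[
C_j/C_2\ge C(0)/C(\pi/8)=[16\sqrt2\,(2\sqrt2-\lambda)]^{-1/2}>0.97 .
\]
In units of $C_2$, this gives $S_1\ge2$, $S_2<1.172$, $S_3>0.779$, and $S_4>0.59$. These bounds imply (\ref{ineq}).

\section{Minimization of the four-site energy}
\label{app:min}

\emph{The case $t=0$.} The $\ell$'s belong to the links of the ring $0,1,3,2$. Each has the form $2\sqrt{\rho_i\rho_j}\sin\delta_{ij}$, with angles summing to $\pi/2$ modulo $\pi$. Hence $\sum|\sin\delta_{ij}|\ge1$, and the Cauchy-Schwarz inequality gives $\sum\ell^2\ge4y_1y_2$, where $y_1=(\rho_0^{-1}+\rho_3^{-1})^{-1}$ and $y_2=(\rho_1^{-1}+\rho_2^{-1})^{-1}$. With $s_1=\rho_0+\rho_3$ and $s_2=1-s_1$,
\[
F-1\ge\tfrac12(s_1^2+s_2^2)-s_1y_1-s_2y_2+4y_1y_2,\qquad0\le y_i\le s_i/4 .
\]
The right side is affine in each $y_i$, so it is an average of its four corner values. Two of these are at least $1/4$ and $3/16$. The others are $s_1^2/4+s_2^2/2$ and the same with $s_1\leftrightarrow s_2$. They are at least $1/6$, with equality only at $s_1=2/3$ and $s_2=2/3$, respectively.

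Thus $F\ge7/6$, with equality precisely when one population vanishes, the others equal $1/3$, and all $\ell$'s vanish. There are four choices of the empty component and four choices of phases, giving 16 minima.

\emph{A lower bound for $t>0$.} Up to a constant, the energy is
\[
D=\tfrac12\sum\rho_i^2+(\ell_1-t)^2+(\ell_2-t)^2+\ell_3^2+\ell_4^2 .
\]
Put $x=|z_1+z_2|/\sqrt2$, $y=|z_1-z_2|/\sqrt2$, $\rho=x^2+y^2$, and $T=\sqrt2\,t$. Since $\ell_3^2+\ell_4^2=2\rho_3\rho+2\re[\bar z_3^2(z_2^2-z_1^2)]$, we have
\begin{equation}
D\ge D_-=\tfrac12\rho_0^2+\tfrac12\rho_3^2+\tfrac14\rho^2+2\rho_3(x-y)^2+\Delta^2,\qquad\Delta=[T-2\sqrt{\rho_0}\,x]_+ .
\end{equation}
If $2\sqrt{\rho_0}\,x\le T$, equality is reached by taking $z_0$ and $z_1+z_2$ positive, $z_1-z_2$ imaginary, and a suitable phase for $z_3$.

Suppose instead that $2\sqrt{\rho_0}\,x>T$ and $t\ge1/2$. Then $x>y$, because $x\le y$ implies $2\sqrt{\rho_0}\,x\le1/\sqrt2$. Rotating $(x,y)$ toward the diagonal until $2\sqrt{\rho_0}\,x=T$ does not raise $D_-$. Hence $\min D=\min D_-$ for $t\ge1/2$, and this minimum is nondecreasing in $t$.

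\emph{States with $z_3=0$.} These have $D\ge1/6$. For $t<2/3$, equality holds exactly at the points (\ref{four}). The Hessian within $z_3=0$ is positive there, because the populations and $\ell_{1,2}$ are local coordinates. Moving a small weight $\rho_3$ into $z_3$, with the best phase, changes $D$ by $\rho_3[2(x-y)^2-1/3]$. This equals $\rho_3$ for $\varphi_1=\varphi_2$, and $\rho_3(1-\frac43\sin2\varphi)$ for $\varphi_1=-\varphi_2$. The latter is negative for $(\sqrt7-1)/6<t<(\sqrt7+1)/6$ and positive for larger $t$.

For $t>2/3$, we bound $D$ below by $\frac12\sum\rho_i^2+\sum_{i=1,2}[t-2\sqrt{\rho_0\rho_i}]_+^2$. This is strongly convex in the populations, so it has a unique minimizer, with $\rho_1=\rho_2$. There $2\sqrt{\rho_0\rho_1}<t$, since otherwise stationarity would force equal populations and $t\le2/3$. So $D$ has a unique minimizer within $z_3=0$, with $z_0$ and $z_1=z_2$ positive. Its Hessian is positive in the phases because $\ell_{1,2}<t$. It is positive in $z_3$ because the coefficient of $\rho_3$ is $4\rho_1-\partial D/\partial\rho_1\ge3\rho_1$.

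\emph{Minima have $z_3=0$ when $T>T_1=14/15$.} Suppose that a minimizer of $D_-$ has $\rho_3>0$. We may take $x\ge y$. Comparison with $z\propto(1,1,1,0)$ shows that $\rho_0x>0$. Also $y>0$, since $D_-$ decreases with $y$ at $y=0$. Let $\Lambda$ be the Lagrange multiplier and $P=\rho/2-\Lambda$. Stationarity gives
\[
P+\rho_3=\frac\rho2-2(x-y)^2,\quad yP=2\rho_3(x-y),\quad(x+y)P=2\Delta\sqrt{\rho_0},\quad\rho_0(\rho_0-\Lambda)=x(x+y)P .
\]
If $x=y$, then $\Delta=0$, which contradicts $2\sqrt{\rho_0}\,x\le1/\sqrt2$. So $P$ and $\Delta$ are positive.

The last equation gives $\rho_0(\rho_0-\Lambda)\ge\frac\rho2(\frac\rho2-\Lambda)>0$. Thus $\rho_0\ge\rho/2$, and the third equation gives $\Delta\le P$. The first gives $\rho>4(x-y)^2$, hence $y>0.8(x-y)$, and the second then gives $P<2.5\rho_3$. Consequently $P\le T_1\rho_3+(P+\rho_3)/2$, and
\[
T=2\sqrt{\rho_0}\,x+\Delta\le T_1(\rho_0+\rho_3)+\frac{x^2}{T_1}+\frac\rho4-(x-y)^2\le T_1(\rho_0+\rho_3+\rho)=T_1 .
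\]
The second inequality holds because $(T_1+\frac34-T_1^{-1})(T_1+\frac34)>1$. This contradicts $T>T_1$.

\emph{The threshold $t_*$.} For $0<t<1/\sqrt6$, take $x^2=y^2=\rho_3=(1-\rho_0)/3$ and choose $\rho_0\in(0,1/2)$ so that $2\sqrt{\rho_0}\,x=T$. This gives $D=1/6-\rho_0(1-2\rho_0)/3<1/6$. Together with the instability found above, it shows that $\min D<1/6$ for all $0<t<(\sqrt7+1)/6$. By monotonicity, $\min D<1/6$ holds precisely on an interval $0<t<t_*$, with
\[
\frac{\sqrt7+1}6\le t_*\le\frac{14}{15\sqrt2}.
\]
These are the stated bounds on $u_*=4/t_*$. A state invariant under $R^2$ up to a phase has $\rho_3=0$ or $\rho_3=1$, and thus $D\ge1/6$. No minimum has this symmetry for $t<t_*$.

Finally, let $t_*<t\le2/3$, so that $\min D=1/6$, and suppose that a minimizer has $\rho_3>0$. Lower $t$ slightly. If $\Delta>0$, this lowers $D_-$. If $\Delta=0$, it allows a small rotation of $(x,y)$ that lowers $D_-$. Either case gives $\min D<1/6$ above $t_*$, a contradiction. All minima therefore have $z_3=0$ for $t>t_*$, and they are the ones found above.

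\end{document}
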